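\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{te}{Theorem}[section]

\newcommand{\wmin}{w_{min}}
\newcommand{\wmax}{w_{max}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Ak}{\mathbb{A}_k}

\begin{document}

\title{A short proof of global linear convergence for the distributed Newton-like method with diagonal correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Distributed Quasi Newton (DQN) method of Bajovi\'c, Jakoveti\'c, Kreji\'c and Krklec Jerinki\'c for minimizing a sum of strongly convex costs over a network. The method uses a nonsymmetric approximation of the inverse Hessian, and the original proof of its global linear convergence handles this through symmetrization and a block Gershgorin theorem. We give a self-contained proof that rests on one triangle inequality. It shows that the safeguard of the method turns each DQN step into a gradient step with relative error less than one. The original theorem follows under the same assumptions and with a better convergence factor. The argument also covers larger step sizes, up to a bound that cannot be increased in general.
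\end{abstract}

\section{Introduction}

Suppose that each of the $n$ nodes of a network holds a strongly convex cost $f_i:\mathbb{R}^p\to\mathbb{R}$, and that the nodes, communicating only with their neighbors, wish to minimize
\begin{equation}\label{objective}
f(y)=\sum_{i=1}^n f_i(y).
\end{equation}

The basic algorithm for this task is the distributed gradient method of \cite{NO}. With a constant step size, it is the ordinary gradient method for a penalty reformulation $\Phi$ of (\ref{objective}). The Network Newton methods \cite{NN} use second order information on $\Phi$ through symmetric approximations of its inverse Hessian. Reference \cite{DQN} introduces the Distributed Quasi Newton (DQN) family, which inverts a block diagonal part of the Hessian and adds a diagonally weighted correction. An extension in which nodes may stay idle is studied in \cite{idling}.

The main theorem on DQN, \cite[Theorem 3.3]{DQN}, states that the method converges linearly to the minimizer of $\Phi$ from every initial point, provided that the correction obeys a safeguard and the step size has a prescribed value. Its proof in \cite{DQN}, the only one known to us, has four stages. An eigenvalue bound is derived from the block Gershgorin theorem of \cite{FV}. This bound is applied, block by block, to the symmetric part of the approximate inverse Hessian to show that the search direction is a descent direction. The length of the direction is estimated separately. The two estimates are then balanced by minimizing a quadratic in the step size.

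In this paper, we prove the theorem by estimating a different quantity, the distance between the DQN step and the gradient step. Viewing a method as gradient descent with an error is a classical idea. The completion of squares in (\ref{squares}) below is the one used by Friedlander and Schmidt \cite[proof of Lemma 2.1]{FS}, and the passage from a decrease in terms of the gradient to a linear rate goes back to Polyak \cite{Polyak}. Optimal rates for gradient methods with relative errors, which rest on deeper estimates, can be found in \cite{UV} and the references therein. Our contribution is Lemma \ref{key}, which shows that the DQN safeguard is a bound on such a relative error. None of the cited results is assumed in the proofs.

The argument differs from that of \cite{DQN} in three respects. First, the nonsymmetric term enters only through its norm, so there is no symmetrization, no computation with blocks and no block Gershgorin theorem. Second, a single estimate replaces both the descent bound and the length bound, and nothing remains to be balanced. Third, it was this balancing that forced a small step size, so the shorter proof gives a stronger statement.

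Section 2 lists the assumptions and some elementary inequalities. Section 3 recalls the method and proves the theorem. Section 4, on which that proof does not depend, examines how far the parameters can be pushed. Section 5 concludes.

\section{Preliminaries}

We work under the assumptions of \cite{DQN}. Throughout, $\|\cdot\|_2$ is the Euclidean norm of a vector or the spectral norm of a matrix, and $\preceq$ is the positive semidefinite order. The identity matrices of orders $p$, $n$ and $np$ are $I$, $I_n$ and $\II$.

\medskip
\noindent{\bf Assumption A1.} Each $f_i$ is of class $C^2$, and $\mu I\preceq\nabla^2 f_i(y)\preceq LI$ for all $i$ and all $y\in\mathbb{R}^p$, where $0<\mu\le L<\infty$.

\medskip
\noindent{\bf Assumption A2.} The nodes form a simple, undirected, connected graph.

\medskip
\noindent{\bf Assumption A3.} The weight matrix $W=[w_{ij}]\in\mathbb{R}^{n\times n}$ is symmetric with unit row sums. For $i\ne j$, the weight $w_{ij}$ is positive if $\{i,j\}$ is an edge and zero otherwise. The diagonal entries satisfy $0<\wmin\le w_{ii}\le\wmax<1$.

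\medskip
For $\alpha>0$ and $\ZZ=W\otimes I$, the penalty reformulation of (\ref{objective}) is to minimize
\[
\Phi(x)=\alpha F(x)+\frac12x^T(\II-\ZZ)x,\qquad F(x)=\sum_{i=1}^n f_i(x_i),
\]
over $x=(x_1,\ldots,x_n)\in\mathbb{R}^{np}$.

The spectral norm of a symmetric matrix $M=[m_{ij}]$ equals its spectral radius, which does not exceed any induced norm. In particular,
\begin{equation}\label{rows}
\|M\otimes I\|_2=\|M\|_2\le\max_i\sum_j|m_{ij}|.
\end{equation}
The absolute row sums of $W$ and $I_n-W$ are $1$ and $2(1-w_{ii})$, respectively. Hence $0\preceq\II-\ZZ\preceq2(1-\wmin)\II$, and
\[
\tilde\mu\,\II\preceq\nabla^2\Phi(x)\preceq\tilde L\,\II,\qquad
\tilde\mu:=\alpha\mu,\quad \tilde L:=\alpha L+2(1-\wmin).
\]
Let $x,h\in\mathbb{R}^{np}$ and $g=\nabla\Phi(x)$. By Taylor's formula, $\Phi(x+h)-\Phi(x)$ lies between $g^Th+\frac{\tilde\mu}{2}\|h\|_2^2$ and $g^Th+\frac{\tilde L}{2}\|h\|_2^2$. With the squares completed, this reads
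\begin{equation}\label{squares}
\frac{\|g+\tilde\mu h\|_2^2-\|g\|_2^2}{2\tilde\mu}
\le\Phi(x+h)-\Phi(x)\le
\frac{\|g+\tilde Lh\|_2^2-\|g\|_2^2}{2\tilde L}.
\end{equation}
Being strongly convex, $\Phi$ has a unique minimizer $x^*$. The left inequality in (\ref{squares}), applied once from $x^*$ to $x$ and once from $x$ to $x^*$, gives
\begin{equation}\label{gap}
\frac{\tilde\mu}{2}\|x-x^*\|_2^2\le\Phi(x)-\Phi(x^*)\le\frac{1}{2\tilde\mu}\|\nabla\Phi(x)\|_2^2.
\end{equation}

\section{Distributed Quasi Newton method}

Subsection 3.1 describes the method of \cite{DQN}, and Subsection 3.2 contains the convergence proof.

\subsection{The general DQN method}

Let $W_d$ be the diagonal part of $W$, and fix $\theta\ge0$. At the iterate $x^k$, the method writes $\nabla^2\Phi(x^k)=\Ak-\GG$, where
\begin{align*}
\Ak&=\alpha\nabla^2F(x^k)+(1+\theta)(I_n-W_d)\otimes I,\\
\GG&=\big(W-W_d+\theta(I_n-W_d)\big)\otimes I.
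\end{align*}

\noindent{\bf Algorithm 1: DQN} \cite{DQN}\\
Input: $x^0\in\mathbb{R}^{np}$, $\varepsilon>0$, $\rho\ge0$. For $k=0,1,\ldots$:
\begin{itemize}
\item[]Step 1. Pick any diagonal $\LL_k\in\mathbb{R}^{np\times np}$ with $\|\LL_k\|_2\le\rho$.
\item[]Step 2. Compute $s^k=-(\II-\LL_k\GG)\Ak^{-1}\nabla\Phi(x^k)$.
\item[]Step 3. Update $x^{k+1}=x^k+\varepsilon s^k$.
\end{itemize}
In \cite{DQN}, Step 1 is stated in a block norm. For a diagonal matrix, both that norm and the spectral norm equal the largest modulus of an entry, so the algorithm is the same.

Put
\[
a=\alpha\mu+(1+\theta)(1-\wmax),\qquad c=(1+\theta)(1-\wmin),\qquad b=\alpha L+c.
\]
Then $0<a\le b$ and
\begin{equation}\label{abc}
a\,\II\preceq\Ak\preceq b\,\II,\qquad\|\GG\|_2\le c.
\end{equation}
The first bound is immediate from A1 and A3. The second follows from (\ref{rows}), because the $i$-th absolute row sum of $W-W_d+\theta(I_n-W_d)$ is $(1+\theta)(1-w_{ii})$. Both bounds also appear in \cite{DQN}. In this notation, the safeguard condition of \cite[Theorems 3.2 and 3.3]{DQN} is
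\begin{equation}\label{safeguard}
0\le\rho\le\frac ac\left(\frac1b-\delta\right)\quad\mbox{for some }\delta\in(0,1/b).
\end{equation}

\subsection{Global linear convergence rate}

We first show that a multiple of $s^k$ is close to the negative gradient, and then insert this into (\ref{squares}).

\begin{lemma}\label{key}
Let A1--A3 and (\ref{safeguard}) hold, and let $g=\nabla\Phi(x^k)$. For every $\tau\in(0,a]$,
\[
\|g+\tau s^k\|_2\le(1-\tau\delta)\|g\|_2.
\]
\end{lemma}

\begin{proof}
By Step 2,
\begin{equation}\label{split}
g+\tau s^k=(\II-\tau\Ak^{-1})g+\tau\LL_k\GG\Ak^{-1}g.
\end{equation}
By (\ref{abc}) and $\tau\le a$, the symmetric matrix $\II-\tau\Ak^{-1}$ has its eigenvalues in $[0,1-\tau/b]$. By (\ref{abc}) and (\ref{safeguard}), $\|\LL_k\GG\Ak^{-1}\|_2\le\rho c/a\le1/b-\delta$. The triangle inequality gives the claim.
\end{proof}

The second part of the next statement is \cite[Theorem 3.3]{DQN}, except that the factor there is the larger number $1-\delta^2\tilde\mu/(2\tilde L\beta^2)$.

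\begin{te}\label{main}
Let A1--A3 and (\ref{safeguard}) hold, and let $0<\varepsilon\le a/\tilde L$. Then, for every $x^0$, the iterates of Algorithm 1 converge to $x^*$, and
\begin{equation}\label{rate}
\Phi(x^{k+1})-\Phi(x^*)\le(1-\varepsilon\delta\tilde\mu)\big(\Phi(x^k)-\Phi(x^*)\big),\qquad k=0,1,\ldots
\end{equation}
In particular, this holds for
\[
\varepsilon=\frac{\delta}{\beta^2\tilde L},\qquad\mbox{where}\quad\beta:=\frac{1+\rho c}{a},
\]
and the factor in (\ref{rate}) is then $1-\delta^2\tilde\mu/(\tilde L\beta^2)$.
\end{te}

\begin{proof}
Let $g=\nabla\Phi(x^k)$ and $\tau=\varepsilon\tilde L\le a$. Since $0<\tau\delta<a/b\le1$, we have $(1-\tau\delta)^2\le1-\tau\delta$. Using in turn (\ref{squares}) with $h=\varepsilon s^k$, Lemma \ref{key} and (\ref{gap}), we get
\begin{align*}
\Phi(x^{k+1})-\Phi(x^k)
&\le\frac{\|g+\tau s^k\|_2^2-\|g\|_2^2}{2\tilde L}\\
&\le-\frac{\varepsilon\delta}{2}\|g\|_2^2
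\le-\varepsilon\delta\tilde\mu\big(\Phi(x^k)-\Phi(x^*)\big),
\end{align*}
which is (\ref{rate}). As $0<\varepsilon\delta\tilde\mu\le\tau\delta<1$, it follows that $\Phi(x^k)\to\Phi(x^*)$, and $x^k\to x^*$ by (\ref{gap}). The particular step size is admissible because $\beta\ge1/a$ and $\delta<1/a$ give $\delta/\beta^2<a$.
\end{proof}

\noindent{\bf Remark}. The descent property \cite[Theorem 3.2]{DQN} was not needed, but it follows from Lemma \ref{key} with the same constant. By the Cauchy--Schwarz inequality,
\[
g^Ts^k=\frac{g^T(g+as^k)-\|g\|_2^2}{a}\le-\delta\|g\|_2^2.
\]

\section{Discussion on the tuning parameters}

The step size $a/\tilde L$ allowed by Theorem \ref{main} depends on neither $\rho$ nor $\delta$. It exceeds the one prescribed in \cite{DQN} by the factor $a\beta^2/\delta\ge\beta/\delta>1$. The restriction $\tau\le a$ served to keep $\II-\tau\Ak^{-1}$ positive semidefinite. Dropping it gives a still larger range, since (\ref{safeguard}) implies $\beta<2/a$.

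\begin{te}\label{range}
Let A1--A3 and (\ref{safeguard}) hold, and let $0<\varepsilon<2/(\beta\tilde L)$. Then
\[
q:=\max\{1-\varepsilon\tilde L\delta,\ \varepsilon\tilde L\beta-1\}\in(0,1),
\]
the iterates of Algorithm 1 converge to $x^*$ for every $x^0$, and
\[
\Phi(x^{k+1})-\Phi(x^*)\le\Big(1-(1-q^2)\frac{\tilde\mu}{\tilde L}\Big)\big(\Phi(x^k)-\Phi(x^*)\big),\qquad k=0,1,\ldots
\]
\end{te}

\begin{proof}
Let $g=\nabla\Phi(x^k)$ and $\tau=\varepsilon\tilde L$. The two numbers defining $q$ are less than one and their sum is $\tau(\beta-\delta)>0$, so $q\in(0,1)$. By (\ref{abc}),
\[
\|\II-\tau\Ak^{-1}\|_2\le\max\{1-\tau/b,\ \tau/a-1\}.
\]
Adding $\tau\rho c/a$ to the right hand side gives at most $q$, by (\ref{safeguard}) and the definition of $\beta$. Thus (\ref{split}) yields $\|g+\tau s^k\|_2\le q\|g\|_2$, and (\ref{squares}) yields
\[
\Phi(x^{k+1})-\Phi(x^k)\le-\frac{1-q^2}{2\tilde L}\|g\|_2^2.
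\]
The rate and the convergence of $x^k$ now follow from (\ref{gap}).
\end{proof}

In particular, the full step $\varepsilon=1$ is globally convergent whenever $\beta\tilde L<2$, whether or not the costs are quadratic.

A network with two nodes shows the limits of these results. Take $p=1$, $f_1(y)=f_2(y)=\mu y^2/2$, $L=\mu$, $\theta=0$, and $w_{ij}=\wmin=\wmax=1/2$ for all $i,j$. Then $x^*=0$, $c=1/2$, $a=b$ and $\Ak=a\II$. Let $\LL_k=\rho\II$ with $0<\rho<2$, so that (\ref{safeguard}) holds with $\delta=(1-\rho/2)/a$, while $\beta=(1+\rho/2)/a$. The vectors $v_+=(1,1)$ and $v_-=(1,-1)$ are eigenvectors of $\GG$ with eigenvalues $1/2$ and $-1/2$, and of $\nabla^2\Phi$ with eigenvalues $\tilde\mu$ and $\tilde L$. Started from $v_+$ and from $v_-$, Algorithm 1 therefore produces, respectively,
\[
x^k=(1-\varepsilon\delta\tilde\mu)^kv_+\qquad\mbox{and}\qquad x^k=(1-\varepsilon\beta\tilde L)^kv_-.
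\]
The second sequence does not converge for $\varepsilon\ge2/(\beta\tilde L)$, so the range in Theorem \ref{range} cannot be enlarged in general. Along the first sequence, each step multiplies $\Phi(x^k)-\Phi(x^*)$ by $(1-\varepsilon\delta\tilde\mu)^2>1-2\varepsilon\delta\tilde\mu$, so the term $\varepsilon\delta\tilde\mu$ in (\ref{rate}) cannot be doubled. In the limiting case $\rho=2$, $\delta=0$, the first sequence is constant, so the requirement $\delta>0$ cannot be dropped.

\section{Conclusions}

Under its safeguard, DQN is a gradient method with relative error less than one, and its global linear convergence follows from this fact and Taylor's formula. The proof uses only the bound $\|\LL_k\|_2\le\rho$ on the correction, so it covers every safeguarded variant of the method and applies equally to nondiagonal $\LL_k$. Like the original theorem, it is a worst case result, and it does not quantify the gain from a well chosen correction.

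\end{document}
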